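\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\as}{\mbox{$\P$-a.s.}}

\begin{document}

\title[A short proof of the Maxwell--Woodroofe invariance principles]
{A short proof of the invariance principles under the Maxwell--Woodroofe condition in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cuny showed that the Maxwell--Woodroofe condition implies the compact law of the iterated logarithm and the weak and almost sure invariance principles, for adapted stationary processes with values in $L^p$, $1\le p<\infty$, or in a $2$-smooth Banach space. We give a short proof. It expands the variable in a telescoping series whose $k$-th term is a martingale difference plus a coboundary for the $2^k$-th power of the shift. The argument also covers all spaces of cotype $2$, which answers a question of Cuny.
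\end{abstract}

\maketitle

\section{Introduction}

Fix an invertible bimeasurable map $\theta$ preserving a probability space $(\Omega,\F,\P)$, and a sub-$\sigma$-algebra $\F_0$ contained in $\theta^{-1}\F_0$. Put $\F_n=\theta^{-n}\F_0$ and $\E_n=\E(\cdot\,|\F_n)$. For a random variable $X$, put $X_n=X\circ\theta^n$ and $S_n(X)=X_0+\dots+X_{n-1}$. We write $L=\max(1,\log)$ and $a_n=\sqrt{nL(L(n))}$.

For a real $\F_0$-measurable $X$, Maxwell and Woodroofe \cite{MW} obtained the central limit theorem from the condition
\begin{equation}\label{MW}
\sum_{n\ge1}n^{-3/2}\|\E_0(S_n(X))\|_2<\infty ,
\end{equation}
and T\'oth \cite{Toth} later streamlined their argument. Peligrad and Utev \cite{PU} added the weak invariance principle (WIP) and showed that \eqref{MW} is sharp. Zhao and Woodroofe \cite{ZW} proved the law of the iterated logarithm with an extra logarithmic factor in \eqref{MW}. Cuny \cite{Cuny} removed that factor, and proved the WIP, the compact law of the iterated logarithm (CLIL) and the almost sure invariance principle (ASIP) for Banach-valued variables.

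Here is his theorem in $L^p$. Let $(S,\mathcal S,\mu)$ be $\sigma$-finite, with $L^1(S)$ separable. For an $L^p(S)$-valued variable $f$, set
\[
\nu_p(f)=\Big(\int_S\|f(s)\|_2^p\,\mu(ds)\Big)^{1/p}\ \text{ if }1\le p<2,\qquad
\nu_p(f)=\big\|\,|f|_{L^p(S)}\big\|_2\ \text{ if }p\ge2 .
\]

\begin{theo}[Cuny]\label{main}
Let $\theta$ be ergodic and $1\le p<\infty$. Let $X\in L^2(\F_0;L^p(S))$ satisfy
\[
N_p(X):=\sum_{n\ge1}n^{-1/2}\nu_p(\E_0(X_{n-1}))<\infty .
\]
Then $(X_n)_{n\ge0}$ satisfies the WIP, the CLIL and the ASIP in $L^p(S)$, and
\[
\limsup_n\frac{|S_n(X)|_{L^p(S)}}{\sqrt{2nL(L(n))}}\le 2N_p(X)\qquad\as
\]
\end{theo}

We shall prove it together with its general forms, which are Proposition 5.1 and Theorems 5.2 and 5.3 of \cite{Cuny}.

\medskip

The idea is the following. Let $Qf=\E_0(f\circ\theta)$ and $f_k=2^{-k}\E_0(S_{2^k}(X))$. Then $f_{k+1}=\frac12(f_k+Q^{2^k}f_k)$, so that
\begin{equation}\label{series}
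X=\frac12\sum_{k\ge0}(I-Q^{2^k})f_k .
\end{equation}
For the map $\theta^m$, the variable $(I-Q^m)f$ is a martingale difference plus a coboundary. Sorting the indices modulo $m$ shows that going back from $\theta^m$ to $\theta$ costs a factor $2\sqrt m$ in the maximal inequalities. So the $k$-th term of \eqref{series} has size $2^{k/2}\|f_k\|$, and the dyadic form of \eqref{MW} says exactly that these sizes are summable. After truncating the series, we are left with a bounded martingale difference in finite dimension.

The proof in \cite{Cuny} uses a pointwise inequality established by dyadic induction, in the line of \cite{PU,PUW}. It then needs the mean ergodic theorem in a Banach space of pregaussian variables, the Banach principle, the martingale results of \cite{Cuny15}, and a variant of a theorem of Berger \cite{Berger}. None of these is used here. We prove the one martingale inequality that we need, and the only limit theorems that we quote concern finite-dimensional martingales or independent Gaussian variables.

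Several ingredients are borrowed. The martingale--coboundary decomposition is Gordin's \cite{Gordin}. Gordin and Peligrad \cite{GP} approximate by martingales using the averages $\E_0(S_m)/m$ and a seminorm similar to our $\rho$ below. Telescoping over dyadic scales appears, for resolvents, in \cite{MW,Toth}, and the powers $\theta^{2^k}$ appear in \cite{PUW,Cuny}. Sorting modulo $m$ is the standard device for $m$-dependent sums. Further credits follow the statements.

\medskip

Section \ref{gen} sets up the Banach space framework. Sections \ref{mart} and \ref{max} state the maximal inequalities, first for martingales and then under the projective condition. Section \ref{lim} states the limit theorems. The proofs are in the appendices, in the same order.

\section{Preliminaries on probability in Banach spaces}\label{gen}

Banach spaces are real and separable, their norms are written $|\cdot|$, and $\|Y\|_2=(\E|Y|^2)^{1/2}$. The letter $C$ denotes universal constants. A centered $f\in L^2(\Omega;\X)$ has covariance $(x^*,y^*)\mapsto\E(x^*(f)y^*(f))$. It is \emph{pregaussian} if this is also the covariance of a centered $\X$-valued Gaussian variable, denoted by $G(f)$.

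\begin{defn}
Let $\K$ be a Gaussian covariance on $\X$, and let $T_n(X)\in C([0,1],\X)$ interpolate linearly the points $(j/n,S_j(X)/\sqrt n)$, $0\le j\le n$. The \emph{WIP} holds if $T_n(X)$ converges in law to a Brownian motion of covariance $\K$. The \emph{CLIL} holds if $(S_n(X)/a_n)_{n\ge1}$ is a.s.\ relatively compact. The \emph{ASIP} holds if an extension of $\Omega$ carries i.i.d.\ centered Gaussian variables $W_i$ of covariance $\K$ with $|S_n(X)-\sum_{i<n}W_i|=o(a_n)$ a.s.
\end{defn}

\begin{defn}
A space is \emph{$(2,D)$-smooth}, where $D\ge1$, if $|x+y|^2+|x-y|^2\le2|x|^2+2D^2|y|^2$ for all $x,y$. It has \emph{cotype $2$}, with constant $c$, if $\sum|x_i|^2\le c^2\,\E|\sum\gamma_ix_i|^2$ for all finite families $(x_i)$, the $\gamma_i$ being independent standard normal variables.
\end{defn}

Hilbert spaces are $(2,1)$-smooth. The space $L^p$ is $(2,\sqrt{p-1})$-smooth for $p\ge2$ \cite[Proposition 2.1]{Pinelis}, and has cotype $2$ for $1\le p\le2$. The next definition lets us treat all these spaces at once.

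\begin{defn}
For $f\in L^2(\F_0;\X)$, let $[f]\in[0,\infty]$ be the infimum of $D\|A\|\,\|g\|_2$ over all representations $f=Ag$, where $\Y$ is a $(2,D)$-smooth space, $g\in L^2(\F_0;\Y)$, and $A:\Y\to\X$ is bounded and linear.
\end{defn}

Clearly $\|f\|_2\le[f]$.

\begin{lem}\label{factor}
Let $f\in L^2(\F_0;\X)$.
\begin{itemize}
\item[(i)] If $\X$ is $(2,D)$-smooth, then $[f]\le D\|f\|_2$.
\item[(ii)] If $\X=L^p(S)$ with $1\le p<2$, then $[f]\le\nu_p(f)$.
\item[(iii)] If $\X$ has cotype $2$ with constant $c$ and $f$ is pregaussian, then $[f]\le c\|G(f)\|_2$.
\end{itemize}
\end{lem}

\noindent{\bf Remark.} Item (ii) is a change of density, as in Maurey \cite{Maurey}. Item (iii) is a form of the classical fact that Gaussian measures on spaces of cotype $2$ have Hilbertian support, see \cite{CT}. It is not needed for Theorem \ref{main}.

\medskip

We use the following classical facts. The last two serve only for the ASIP.

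\begin{itemize}
\item[(F1)] Let $(\xi_i)$ be uniformly bounded martingale differences in a finite-dimensional space, with $n^{-1}\sum_{i<n}\xi_i\otimes\xi_i\to\K$ a.s., where $\K$ is constant. Then $(\xi_i)$ satisfies the WIP with covariance $\K$ \cite[Theorem 7.1.4]{EK}.
\item[(F2)] Real stationary ergodic martingale differences $\xi_i\in L^2$ satisfy $\limsup_n\sum_{i<n}\xi_i/a_n=\sqrt2\|\xi_0\|_2$ a.s.\ \cite{Stout}.
\item[(F3)] I.i.d.\ centered Gaussian variables $W_i$ in $\X$ satisfy $\limsup_n|\sum_{i<n}W_i|/a_n\le\sqrt2\|W_0\|_2$ a.s.\ (\cite{KL}, \cite[Chapter 8]{LT}).
\item[(F4)] In finite dimension, weak convergence with bounded fourth moments implies convergence for the quadratic Wasserstein distance $\mathcal W_2$, and an optimal coupling can be chosen as a measurable function of its marginals \cite[Theorem 6.9 and Corollary 5.22]{Villani}. Given a random element $\xi$ and an independent uniform variable $U$, any conditional law given $\xi$ on a Polish space is realized by a measurable function of $(\xi,U)$ \cite[Theorem 6.10]{Kal}.
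\end{itemize}

\section{The martingale case}\label{mart}

Ergodicity is not assumed in this section or the next. For $Y\in L^2(\Omega;\X)$, set
\[
\M_\theta(Y)=\sup_{n\ge1}\frac{\|\max_{j\le n}|S_j(Y)|\,\|_2}{\sqrt n}+\E\sup_{n\ge1}\frac{|S_n(Y)|}{a_n}\in[0,\infty].
\]
Let $\rho(Y)\le\M_\theta(Y)$ be the same expression with both suprema replaced by $\limsup_n$. Both are subadditive, and $\rho(g-g\circ\theta)=0$ for bounded $g$. Being a supremum of continuous seminorms on $L^2$, $\M_\theta$ is countably subadditive along series that converge in $L^2$.

We call $d\in L^2(\F_0;\X)$ a \emph{martingale difference} if $\E_{-1}d=0$, or equivalently $Qd=0$. It is \emph{elementary} if it is also bounded and takes its values in a finite-dimensional subspace. Since $Qf=(\E_{-1}f)\circ\theta$, every $f\in L^2(\F_0;\X)$ satisfies
\begin{equation}\label{gordin}
(I-Q)f=d+g-g\circ\theta,\qquad\text{where } g=\E_{-1}f,\quad d=f-g .
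\end{equation}

\begin{prop}\label{propmart}
For every $f\in L^2(\F_0;\X)$, we have $\M_\theta((I-Q)f)\le C[f]$.
\end{prop}

\noindent{\bf Remark.} For martingales in a $2$-smooth space, the iterated logarithm part is contained in \cite[Theorem 2.3]{Cuny15}. Our proof needs no truncation. We reduce to a real martingale through a smooth function of the norm, as Pinelis does \cite{Pinelis}, and then use a supermartingale of the type of Bercu and Touati \cite{BT}. For real martingales, Giraudo \cite{Giraudo} already combined their inequality with the maximal ergodic theorem.

\section{Maximal inequalities under the projective condition}\label{max}

\begin{lem}\label{residue}
For every $Y\in L^2(\Omega;\X)$ and $m\ge1$, we have $\M_\theta(Y)\le2\sqrt m\,\M_{\theta^m}(Y)$.
\end{lem}

The operator $Q$ associated with $(\theta^m,\F_0)$ is $Q^m:f\mapsto\E_0(f\circ\theta^m)$. Hence Proposition \ref{propmart}, applied to $\theta^m$, and Lemma \ref{residue} give
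\begin{equation}\label{key}
\M_\theta((I-Q^m)f)\le C\sqrt m\,[f].
\end{equation}
For $X\in L^2(\F_0;\X)$, our version of the Maxwell--Woodroofe condition is
\begin{equation}\label{cond}
\Delta(X):=\sum_{k\ge0}2^{-k/2}\,[\E_0(S_{2^k}(X))]<\infty .
\end{equation}

\begin{prop}\label{approx}
Assume \eqref{cond}. Then:
\begin{itemize}
\item[(i)] $\M_\theta(X)\le C\Delta(X)$, and in particular $X$ is centered;
\item[(ii)] for each $\eps>0$, some elementary martingale difference $d$ satisfies $\rho(X-d)\le\eps$;
\item[(iii)] $\limsup_n n^{-1/2}\|x^*(S_n(X))\|_2\le\frac12\sum_{k\ge0}2^{-k/2}\|\E_0(S_{2^k}(X))\|_2$ whenever $|x^*|\le1$.
\end{itemize}
\end{prop}

\section{WIP and ASIP under the projective condition}\label{lim}

From now on $\theta$ is ergodic.

\begin{theo}\label{general}
Let $\X$ be any separable Banach space, and let $X\in L^2(\F_0;\X)$ satisfy \eqref{cond}. Then
\[
\K(x^*,y^*)=\lim_n n^{-1}\E\big(x^*(S_n(X))\,y^*(S_n(X))\big)
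\]
exists and is a Gaussian covariance. The sequence $(X_n)_{n\ge0}$ satisfies the CLIL, and it satisfies the WIP and the ASIP with covariance $\K$. Moreover, $\P$-almost surely,
\begin{equation}\label{limsup}
\limsup_n\frac{|S_n(X)|}{\sqrt2\,a_n}=\sup_{|x^*|\le1}\K(x^*,x^*)^{1/2}\le\frac12\sum_{k\ge0}\frac{\|\E_0(S_{2^k}(X))\|_2}{2^{k/2}} .
\end{equation}
\end{theo}

\begin{theo}\label{cotype}
If in addition $\X$ has cotype $2$, there is a pregaussian martingale difference $d$, of covariance $\K$, such that
\[
\big\|\max_{j\le n}|S_j(X)-S_j(d)|\,\big\|_2=o(\sqrt n)\qquad\text{and}\qquad|S_n(X)-S_n(d)|=o(a_n)\quad\as
\]
\end{theo}

\noindent{\bf Remarks.} {\bf 1.} The hypothesis in \cite[Section 5]{Cuny} is that the $\E_0(S_{2^k}(X))$ are pregaussian and
\[
\|X\|_{MW_2}:=\sum_{k\ge0}2^{-k/2}\big(\|\E_0(S_{2^k}(X))\|_2+\|G(\E_0(S_{2^k}(X)))\|_2\big)<\infty .
\]
By Lemma \ref{factor}, it implies \eqref{cond} when $\X$ is $2$-smooth or of cotype $2$. The two theorems therefore contain Proposition 5.1 and Theorems 5.2 and 5.3 of \cite{Cuny}, with $\frac12$ in place of the constant $10\sqrt2$ found there.

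\noindent{\bf 2.} The remarks after Proposition 3.3 and Theorem 5.2 of \cite{Cuny} ask whether those almost sure results extend to all spaces of cotype $2$. The theorems above show that they do.

\noindent{\bf 3.} We build the ASIP by coupling long blocks and letting their length grow slowly. For independent variables this scheme goes back to Major \cite{Major}. Conditional couplings of blocks are due to Berkes and Philipp \cite{BP}. The other conclusions do not depend on this construction.

\appendix

\section{Proof of Lemma \ref{factor}}

For (i), take $A=I$.

For (ii), put $\sigma(s)=\|f(s)\|_2$ and assume $0<\kappa:=\int\sigma^p\,d\mu<\infty$, the other cases being trivial. Let $\Y=L^2(\{0<\sigma<\infty\},\sigma^{p-2}\mu)$. By H\"older's inequality, $\int|h|^p\,d\mu\le|h|_\Y^p\,\kappa^{1-p/2}$, so the inclusion of $\Y$ in $L^p(S)$ has norm at most $\kappa^{1/p-1/2}$. By Fubini's theorem, $\E|f|_\Y^2=\kappa$. Hence $[f]\le\kappa^{1/p}$.

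For (iii), let $H$ be the separable Hilbert space of real square integrable functions of $f$, and define $T:H\to\X$ by $T\phi=\E(\phi f)$. Suppose that $\phi_1,\dots,\phi_n\in H$ satisfy $\sum\langle\phi_i,\psi\rangle^2\le\|\psi\|_2^2$ for all $\psi\in H$. Taking $\psi=x^*(f)$, we see that the covariance of $\sum\gamma_iT\phi_i$ is dominated by that of $G(f)$. Cotype $2$ and Anderson's Gaussian comparison inequality \cite[Section 3.3]{LT} give
\[
\sum|T\phi_i|^2\le c^2\,\E\Big|\sum\gamma_iT\phi_i\Big|^2\le\kappa^2,\qquad\text{where now }\kappa=c\|G(f)\|_2 .
\]
Thus $T$ is $2$-summing. By Pietsch's theorem \cite[Theorem 2.12]{DJT}, there is a probability $\nu$ on the unit ball of $H$ with $|T\phi|^2\le\kappa^2\int\langle\phi,\psi\rangle^2\,\nu(d\psi)$. This quadratic form has trace at most $\kappa^2$. So it equals $\sum\lambda_i^2\langle\phi,e_i\rangle^2$, with $(e_i)$ orthonormal and $\sum\lambda_i^2\le\kappa^2$.

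Put $g=(\lambda_ie_i)_i\in L^2(\F_0;\ell^2)$. Then $\|g\|_2\le\kappa$, and $|\E(\phi f)|\le|\E(\phi g)|$ for all $\phi\in H$. Hence $\E(\phi g)\mapsto\E(\phi f)$ extends to a linear contraction $A:\ell^2\to\X$. Since $f-Ag$ is a function of $f$ and $\E(\phi(f-Ag))=0$ for all $\phi\in H$, we have $f=Ag$.\qed

\section{Proof of the martingale inequality}

Bounded operators commute with $Q$, and $\M_\theta(AY)\le\|A\|\M_\theta(Y)$. So it suffices to prove $\M_\theta((I-Q)f)\le CD\|f\|_2$ when $\X$ is $(2,D)$-smooth. We treat the two parts of \eqref{gordin} separately.

\smallskip
\noindent\emph{The coboundary.} Its partial sums are $g-g\circ\theta^n$. We have $\E\max_{1\le j\le n}|g\circ\theta^j|^2\le n\|g\|_2^2$ and
\[
\P\Big(\sup_{n\ge1}|g\circ\theta^n|/\sqrt n>u\Big)\le\sum_{n\ge1}\P(|g|^2>nu^2)\le\|g\|_2^2/u^2 .
\]
Hence $\M_\theta(g-g\circ\theta)\le C\|g\|_2\le C\|f\|_2$.

\smallskip
\noindent\emph{The martingale.} As $\|d\|_2\le2\|f\|_2$, it suffices to show that $\M_\theta(d)\le C$ when $D\|d\|_2=1$. Write $d_i=d\circ\theta^i$ and $S_n=S_n(d)$, with $S_0=0$.

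For $x\in\X$, take $J_x\in\X^*$ with $|J_x|=|x|$ and $J_x(x)=|x|^2$. Then $|x\pm y|^2\ge|x|^2\pm2J_x(y)$, so smoothness gives
\begin{equation}\label{taylor}
0\le|x+y|^2-|x|^2-2J_x(y)\le2D^2|y|^2 .
\end{equation}
In particular $2J_x(y)$ is the derivative of $|x+ty|^2$ at $t=0$, and it is Borel in $(x,y)$. Since $S_i$ is $\F_{i-1}$-measurable, $\E_{i-1}J_{S_i}(d_i)=0$. Hence $\E|S_n|^2\le2n$, and Doob's inequality bounds the first term of $\M_\theta(d)$.

For the second term, put $\varphi(x)=(1+|x|^2)^{1/2}$. By \eqref{taylor} and the concavity of the square root,
\[
\varphi(x+y)\le\varphi(x)+J_x(y)/\varphi(x)+D^2|y|^2 .
\]
Fix $\lambda>0$. The real variables $\xi_i=J_{\lambda S_i}(\lambda d_i)/\varphi(\lambda S_i)$ satisfy $\E_{i-1}\xi_i=0$ and $|\xi_i|\le\lambda|d_i|$, and
\[
\lambda|S_n|\le\varphi(\lambda S_n)\le1+\sum_{i<n}\xi_i+\lambda^2D^2\sum_{i<n}|d_i|^2 .
\]
Since $e^{u-u^2}\le1+u+u^2$ for all real $u$, the process $\exp\sum_{i<n}(\xi_i-\xi_i^2-\E_{i-1}\xi_i^2)$ is a positive supermartingale starting at $1$. It stays below $e^t$ outside an event of probability at most $e^{-t}$. Outside that event,
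\begin{equation}\label{expo}
|S_n|\le(1+t)/\lambda+\lambda nw\qquad\text{for all }n,
\end{equation}
where $w=\sup_nS_n(v)/n$ and $v=(1+D^2)|d|^2+\E_{-1}|d|^2$. As $\E v\le3$, the maximal ergodic theorem gives $\P(w>s^4)\le3s^{-4}$.

Let $s\ge2$. For each $q=2^j$, $j\ge0$, apply \eqref{expo} with $t=s^2L(L(q))$ and $\lambda=a_q/(sq)$. On $\{w\le s^4\}$ it gives $\max_{n\le q}|S_n|\le3s^3a_q$. Since $a_{2n}\le2a_n$, we obtain
\[
\P\Big(\sup_n|S_n|/a_n>6s^3\Big)\le3s^{-4}+\sum_{j\ge0}e^{-s^2L(L(2^j))}
\le3s^{-4}+e^{2-s^2}\sum_{j\ge0}L(2^j)^{-2}\le Cs^{-4}.
\]
So $\sup_n|S_n|/a_n$ has a tail bounded by $Cu^{-4/3}$, and its mean is at most $C$.\qed

\section{Proof of the maximal inequalities}

\subsection{Proof of Lemma \ref{residue}}
Let $S'_j=\sum_{i<j}Y\circ\theta^{im}$. For $0\le r<\min(m,n)$, let $n_r\ge1$ be the number of integers in $[0,n)$ congruent to $r$ modulo $m$. Then
\[
S_n(Y)=\sum_{r<\min(m,n)}S'_{n_r}\circ\theta^r\qquad\text{and}\qquad n\ge r+1+(n_r-1)m\ge(r+1)n_r .
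\]
In particular $a_n\ge\sqrt{r+1}\,a_{n_r}$. As $n_r$ is nondecreasing in $n$, it follows that
\begin{align*}
\frac{\max_{j\le n}|S_j(Y)|}{\sqrt n}&\le\sum_{r<\min(m,n)}\frac1{\sqrt{r+1}}\,\frac{\max_{j\le n_r}|S'_j|}{\sqrt{n_r}}\circ\theta^r,\\
\sup_n\frac{|S_n(Y)|}{a_n}&\le\sum_{r<m}\frac1{\sqrt{r+1}}\Big(\sup_j\frac{|S'_j|}{a_j}\Big)\circ\theta^r .
\end{align*}
Take norms and use $\sum_{r<m}(r+1)^{-1/2}\le2\sqrt m$.\qed

\subsection{Proof of Proposition \ref{approx}}
Let $f_k=2^{-k}\E_0(S_{2^k}(X))=2^{-k}\sum_{j<2^k}Q^jX$. Then
\[
f_0=X,\qquad f_k-f_{k+1}=\tfrac12(I-Q^{2^k})f_k,\qquad\sum_k2^{k/2}[f_k]=\Delta(X).
\]
Since $\|f_k\|_2\le[f_k]\to0$, we have $f_K=\frac12\sum_{k\ge K}(I-Q^{2^k})f_k$ in $L^2$. By \eqref{key},
\begin{equation}\label{tail}
\M_\theta(f_K)\le C\sum_{k\ge K}2^{k/2}[f_k].
\end{equation}
The case $K=0$ is (i).

For (ii), choose $K$ with $\M_\theta(f_K)\le\eps/2$. Write $f_k=A_kg_k$ as in the definition of $[f_k]$, and approximate $g_k$ in $L^2$ by simple functions. This gives simple $\F_0$-measurable $h_k$ with $[f_k-h_k]$ as small as we wish. By \eqref{key}, we can arrange that
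\[
X'=\tfrac12\sum_{k<K}(I-Q^{2^k})h_k\qquad\text{satisfies}\qquad\M_\theta(X-X')\le\eps .
\]
Now $X'=(I-Q)h$, where $h=\frac12\sum_{k<K}\sum_{j<2^k}Q^jh_k$ is bounded with finite-dimensional range. By \eqref{gordin}, $d=h-\E_{-1}h$ is an elementary martingale difference and $\rho(X'-d)=0$.

For (iii), let $f\in L^2(\F_0)$ be real, and write $(I-Q^m)f=(f-g)+(g-g\circ\theta^m)$ with $g=\E_{-m}f$. The variables $(f-g)\circ\theta^i$ are orthogonal within each residue class modulo $m$. Hence
\[
\|S_n((I-Q^m)f)\|_2\le m\lceil n/m\rceil^{1/2}\|f\|_2+2m\|f\|_2 .
\]
Applying this to $f=x^*(f_k)$ and $m=2^k$, we bound the limsup in (iii) by $\frac12\sum_{k<K}2^{k/2}\|f_k\|_2+\M_\theta(f_K)$. Let $K\to\infty$ and use \eqref{tail}.\qed

\section{Proof of the limit theorems}

Put $\eps_k=4^{-k}$ for $k\ge1$. By Proposition \ref{approx}, we may fix elementary martingale differences $d^k$ with $\rho(X-d^k)\le\eps_k$. By the ergodic theorem, (F1) applies to every elementary martingale difference.

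\subsection{Proof of Theorem \ref{general}: the WIP}
The Gram--Schmidt process gives an orthonormal sequence $(e_i)$ in $L^2(\Omega)$ such that each $d^k$ is a finite sum $\sum_ix_{k,i}e_i$, with $x_{k,i}\in\X$. Take independent standard real Brownian motions $b_i$, and put $\beta^k=\sum_ix_{k,i}b_i$. Then $\beta^k$ and $\beta^k-\beta^l$ are Brownian motions with the covariances of $d^k$ and $d^k-d^l$. By (F1) and Fatou's lemma,
\[
\big\|\sup_{t\le1}|\beta^k_t-\beta^l_t|\,\big\|_2\le\rho(d^k-d^l)\le\eps_k+\eps_l .
\]
So $\beta^k$ converges in $L^2$ to a $C([0,1],\X)$-valued Brownian motion $\beta$, and
\begin{equation}\label{beta}
\big\|\sup_{t\le1}|\beta_t-\beta^k_t|\,\big\|_2\le\eps_k .
\end{equation}
For each $k$, $T_n(d^k)$ converges in law to $\beta^k$, and $\limsup_n\|\sup_t|T_n(X-d^k)(t)|\,\|_2\le\eps_k$. Hence $T_n(X)$ converges in law to $\beta$ \cite[Theorem 3.2]{Bil}.

Let $\K$ be the covariance of $\beta_1$, and let $|x^*|\le1$. The number $\|x^*(d^k)\|_2$ equals $\|x^*(S_n(d^k))\|_2/\sqrt n$ for every $n$. It is therefore within $\eps_k$ of every limit point of $\|x^*(S_n(X))\|_2/\sqrt n$. By \eqref{beta}, it is also within $\eps_k$ of $\K(x^*,x^*)^{1/2}$. Letting $k\to\infty$ and polarizing gives the formula for $\K$.

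\subsection{Proof of Theorem \ref{general}: the CLIL and \eqref{limsup}}
On a finite-dimensional space, the norm is approximated, up to a factor as close to $1$ as we wish, by the maximum of finitely many functionals of norm one. So (F2) gives
\[
\limsup_n\frac{|S_n(d^k)|}{\sqrt2\,a_n}=\sup_{|x^*|\le1}\|x^*(d^k)\|_2\qquad\as
\]
The right side is within $\eps_k$ of $\sup_{|x^*|\le1}\K(x^*,x^*)^{1/2}$. The variables $r_k=\limsup_n|S_n(X-d^k)|/a_n$ satisfy $\E r_k\le\eps_k$, so $r_k\to0$ a.s. This proves the equality in \eqref{limsup}. The inequality is Proposition \ref{approx}(iii).

Moreover, a.s.\ and for every $k$, the sequence $S_n(X)/a_n$ eventually lies within $r_k+\eps_k$ of a bounded subset of a finite-dimensional space. It is therefore totally bounded, which is the CLIL.

\subsection{Proof of Theorem \ref{general}: the ASIP}
Replace $\Omega$ by $\Omega\times[0,1]^\Z$, with independent uniform coordinates $U_i$, and let $\theta$ also shift these coordinates. Put $\mathcal G_n=\F_n\otimes\sigma(U_i,\,i\le n)$. Call a block $(W_i)_{a\le i<b}$ \emph{adapted} if it is $\mathcal G_{b-1}$-measurable and independent of $\mathcal G_{a-1}$. Successive adapted blocks are independent.

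\smallskip
\noindent\emph{Step 1: a fixed block length.} We claim that for each $k$ there are an integer $m_k$ and i.i.d.\ copies $(W^k_i)_{i\ge0}$ of $\beta_1$ whose blocks on $[jm_k,(j+1)m_k)$ are adapted, and such that
\begin{equation}\label{step1}
\E\limsup_n|R^k_n|/a_n\le4\eps_k,\qquad\text{where }R^k_n=S_n(X)-\sum_{i<n}W^k_i .
\end{equation}

Write $d=d^k$, and let $\V$ be a finite-dimensional subspace containing its values. Let $\eta$ be the law of $\beta^k_1$, and let $\mu_m$ be the conditional law of $S_m(d)/\sqrt m$ given $\F_{-1}$. Almost surely, the hypotheses of (F1) hold under the conditional law of $(d\circ\theta^i)_{i\ge0}$ given $\F_{-1}$, so $\mu_m\to\eta$ weakly. By Azuma's inequality, the fourth moments of the $\mu_m$ are bounded by a constant. By (F4) and dominated convergence, $\E\,\mathcal W_2(\mu_m,\eta)^2\to0$.

Given $\delta>0$, choose $m\ge2$ for which this expectation is at most $\delta^2$. By (F4), we can use $U_0$ to construct a $\mathcal G_{m-1}$-measurable $\Gamma$ such that, given $\mathcal G_{-1}$, the pair $(S_m(d)/\sqrt m,\Gamma)$ is an optimal coupling of $\mu_m$ and $\eta$. Thus $\Gamma$ has law $\eta$ and is independent of $\mathcal G_{-1}$. Next, as a function of $(\Gamma,U_1)$, construct i.i.d.\ copies $(V_i,W_i)_{i<m}$ of $(\beta^k_1,\beta_1)$ with $\sum_{i<m}V_i=\sqrt m\,\Gamma$. This block is adapted. Setting $(V_{i+jm},W_{i+jm})=(V_i,W_i)\circ\theta^{jm}$ extends it to an i.i.d.\ sequence with adapted blocks.

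The $\V$-valued variable $Z=S_m(d)-\sqrt m\,\Gamma$ is a martingale difference for $(\theta^m,\mathcal G_{m-1})$, and $\|Z\|_2\le\delta\sqrt m$. Apply Proposition \ref{propmart} to it, using a Euclidean norm on $\V$. Since $a_{jm}\ge\sqrt m\,a_j$,
\[
\E\sup_{j\ge1}\Big|S_{jm}(d)-\sum_{i<jm}V_i\Big|\Big/a_{jm}\le C_\V\,\delta ,
\]
where $C_\V$ depends only on $\V$. Take $\delta=\eps_k/C_\V$. An incomplete last block contributes $o(\sqrt n)$ a.s., by the Borel--Cantelli lemma. Put $m_k=m$ and $W^k_i=W_i$, and write
\[
R^k_n=S_n(X-d)+\Big(S_n(d)-\sum_{i<n}V_i\Big)+\sum_{i<n}(V_i-W_i).
\]
The three terms contribute at most $\eps_k$, $\eps_k$ and $\sqrt2\,\eps_k$ to \eqref{step1}, the last by (F3) and \eqref{beta}. This proves the claim.

\smallskip
\noindent\emph{Step 2: concatenation.} By \eqref{step1} and Markov's inequality, we can choose $0=n_1<n_2<\cdots$ such that, for $k\ge2$, $n_k$ is a multiple of $m_{k-1}m_k$ and
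\[
\P\Big(\sup_{n\ge n_k}|R^k_n|/a_n>2^{-k}\Big)\le5\cdot2^{-k}.
\]
Define $W_i=W^k_i$ for $n_k\le i<n_{k+1}$. This sequence consists of successive adapted blocks, so it is i.i.d.\ with the law of $\beta_1$. Put $R_n=S_n(X)-\sum_{i<n}W_i$. By the Borel--Cantelli lemma, a.s., for all large $j$ and all $n\ge n_j$,
\[
|R_n-R_{n_j}|\le\sum_{k\ge j,\ n_k\le n}\big|R^k_{\min(n,n_{k+1})}-R^k_{n_k}\big|\le\sum_{k\ge j}2\cdot2^{-k}a_n=2^{2-j}a_n .
\]
Letting $n\to\infty$ and then $j\to\infty$ gives $R_n=o(a_n)$ a.s.\qed

\subsection{Proof of Theorem \ref{cotype}}
We may take $G(d^k-d^l)=\beta^k_1-\beta^l_1$. Lemma \ref{factor}(iii) then gives $\|d^k-d^l\|_2\le c(\eps_k+\eps_l)$. So $d^k$ converges in $L^2$ to a martingale difference $d$. Passing to the limit in the covariances, we may take $G(d)=\beta_1$ and $G(d-d^k)=\beta_1-\beta^k_1$. Since $Q(d-d^k)=0$, Proposition \ref{propmart}, Lemma \ref{factor}(iii) and \eqref{beta} give $\M_\theta(d-d^k)\le Cc\,\eps_k$. Hence $\rho(X-d)\le(1+Cc)\eps_k$ for every $k$. So $\rho(X-d)=0$, which is the assertion.\qed

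\subsection{Proof of Theorem \ref{main}}
By Lemma \ref{factor}(i) and (ii), $\|f\|_2\le\nu_p(f)$ and $[f]\le\sqrt p\,\nu_p(f)$. By the triangle inequality,
\[
\sum_{k\ge0}2^{-k/2}\nu_p(\E_0(S_{2^k}(X)))\le\sum_{n\ge1}\nu_p(\E_0(X_{n-1}))\sum_{k:\,2^k\ge n}2^{-k/2}\le\frac{N_p(X)}{1-2^{-1/2}}\le4N_p(X).
\]
Thus \eqref{cond} holds and Theorem \ref{general} applies. The right side of \eqref{limsup} is at most $2N_p(X)$.\qed

\end{document}
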